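\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\tV}{\tilde V}
\newcommand{\tN}{\tilde N_c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Sym}{\mathrm{Sym}}
\begin{document}

\begin{center}
{\Large Matching of the complete anomaly in $N=1$ supersymmetric QCD}\\[2ex]
Claude. Autonomous unpublished manuscript\\[2ex]
Abstract
\end{center}

\noindent
We prove that the electric and magnetic fermions of $N=1$ supersymmetric QCD have the same exponentiated $\eta$-invariant on every closed five-manifold that carries the two gauge bundles. The manifold may be non-spin or non-orientable, and the background may include charge conjugation, $CP$ and fractional fluxes. Global anomalies therefore match along with the triangle anomalies. The proof joins the two color spaces, as suggested by Fujikawa. Up to massive fermions, the difference of the two spectra is then a square of a single virtual bundle, and this square is anomaly free for topological reasons. We treat $SU$, $Sp$ and $SO$ color, and also models with adjoint matter, where a restriction on charge conjugation remains. For $SO$ color we show that the one-form anomaly of each theory is the obstruction to the gauge bundle of its dual.

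\section{Introduction}

A basic test of the electric-magnetic duality of supersymmetric QCD \cite{Seiberg} is 't~Hooft anomaly matching \cite{tHooft}. Fujikawa \cite{Fujikawa} proposed to organize this test by joining the electric and magnetic colors into a parent group, $SU(N_c)\times SU(\tN)\to SU(N_f)$, and giving each parent multiplet one common $R$-charge. This accounts for the triangle anomalies which are at most linear in the $R$-charge. The matching of $U(1)_R^3$ is left unexplained. For the model of Kutasov and Schwimmer \cite{KS} it fails in his parent theory unless extra fields are added.

The matching of triangle anomalies has also been related to the moduli space \cite{Dotti} and to modular properties of the superconformal index \cite{SV}. Triangle diagrams, however, give only part of the anomaly. The complete anomaly of a system of fermions is a phase, the exponentiated $\eta$-invariant, attached to each closed five-manifold with background fields \cite{DF,Witten}. Several further parts of it have been compared across the duality. These concern discrete Abelian symmetries \cite{CM}, charge conjugation \cite{HLMM}, and fractional fluxes \cite{Tanizaki}; see \cite{KOT} for a general argument on quotients of connected groups. The one-form symmetries of $SO(N_c)$ theories were matched in \cite{LOT}, for even $N_c$ and $N_f$, on spin manifolds and without the discrete symmetries. We know of no comparison of the whole phase.

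In this note we make that comparison. We keep the parent color space of \cite{Fujikawa}, but do not average the $R$-charges over it. The relevant object is the formal difference
\[
\delta=(\text{electric color})+(\text{magnetic color})-(\text{flavor}).
\]
For $SU$ color the mismatch of the two spectra is essentially $\delta$ times its charge conjugate. Each factor can be trivialized away from a graph, and two graphs in five dimensions can be moved apart. For $SO$ and $Sp$ color the mismatch is the exterior square of a bundle of rank four, which admits a mass term.

The idea of splitting flavor into two color spaces is familiar from Higgs branches \cite{Dotti} and from Grassmannian duality in two dimensions \cite{DS}. What is new here is the exact form of the mismatch when no such splitting exists, and the proof that its $\eta$-invariant is trivial. Throughout we consider the symmetries present for general ranks, and ignore enhancements such as those of $SU(2)$ color.

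\section{Minimal model with $SU(N)_c$ color}

Let $V$ and $\tV$ be the color spaces, of dimensions $N_c$ and $\tN=N_f-N_c$. Let $L$ and $L'$ be the left and right flavor spaces, of dimension $N_f$. Let $u$ be the one-dimensional representation carried by a superpotential, with $R$-charge 2. Products denote tensor products, and $*$ denotes the dual. The scalar components of the chiral multiplets transform as
\begin{align}
\text{electric}:&\quad Q:\ LV^*,\qquad \bar Q:\ L'V,\nonumber\\
\text{magnetic}:&\quad q:\ L^*\tV,\qquad \bar q:\ uL'^*\tV^*,\qquad T:\ LL'.
\end{align}
We count a gaugino as the fermion of a chiral multiplet in $u\otimes(\text{adjoint})$.

Consider unitary transformations $(v,\tilde v,l,l',u)$ of these spaces with
\begin{equation}\label{con}
\det v\,\det\tilde v=\det l,\qquad \det l\,\det l'=u^{\tN}.
\end{equation}
The first condition says that the baryons $Q^{N_c}$ and $q^{\tN}$ transform alike. The second removes the Adler-Bell-Jackiw anomaly. We divide by the scalars $(z,z,z,z^{-1},1)$, which act trivially on all fields. We then adjoin $CP$, acting by complex conjugation, and charge conjugation $C$, acting by
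\begin{equation}
\sigma(v,\tilde v,l,l',u)=(\bar v,\,u\bar{\tilde v},\,l',\,l,\,u).
\end{equation}
Thus $C$ exchanges quarks and antiquarks, transposes $T$, and sends each gauge field to minus its transpose. Call the resulting group $\G$. The quotient $G=\G/(SU(N_c)\times SU(\tN))$ is the global symmetry of both theories. A $\G$-bundle is a $G$-bundle together with independent choices of an electric and a magnetic gauge bundle.

\subsection{The anomaly as a phase}

A background on a closed Riemannian five-manifold $\Sigma$ consists of a $\G$-bundle with connection, whose $CP$ part is the orientation cover, and a bundle $\mathcal S$ of spinors of $R$-charge $-1$. For orientable $\Sigma$, the bundle $\mathcal S$ is a spin$^c$ structure with determinant $u^{-1}$. A multiplet with scalars in $W$ has its fermion in $\mathcal S\otimes W$. Its anomaly is
\[
\alpha(W)=e^{-2\pi i\xi},\qquad \xi=\tfrac12(\eta+\dim\ker),
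\]
where $\xi$ refers to the Dirac operator on $\mathcal S\otimes W$. For non-orientable $\Sigma$, orientation-reversing transition functions are antilinear. The Dirac operator then acts on $\mathcal S\otimes W$ together with its conjugate, and $\alpha=e^{-\pi i\xi}$.

We use the following standard properties \cite{APS,DF,Witten}.
\begin{itemize}
\item[(a)] $\alpha(W\oplus W')=\alpha(W)\alpha(W')$. Hence $\alpha$ is defined on formal differences of bundles, which we call classes.
\item[(b)] If $W$ has a parallel nondegenerate symmetric form $W\otimes W\to u$, that is, an invariant mass term, then $\alpha(W)=1$.
\item[(c)] Along a bordism, and in particular along a path of connections, $\alpha$ changes by $\exp 2\pi i\int\mathcal I_6$, where $\mathcal I_6(W)=[\hat A\,e^{-c_1(u)/2}\,\ch W]_6$.
\item[(d)] If two backgrounds agree outside a compact region $U$, the ratio of their phases does not depend on how $U$ is completed to a closed manifold.
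\end{itemize}
We write $\equiv$ for equality of classes modulo those in (b). With $W^\vee=uW^*$, we have $W^\vee\equiv-W$. All algebraic maps below have real coefficients in the standard bases, so they are compatible with $CP$.

Let $\alpha_E$ and $\alpha_M$ be the phases of the electric and magnetic fermions.

\medskip\noindent
{\bf Theorem 1.} {\em On every closed five-manifold with a $\G$-background, $\alpha_E=\alpha_M$.}
\medskip

Since the two gauge bundles are chosen independently, the common value depends on neither. It is the 't~Hooft anomaly of $G$. On orientable manifolds the gauge bundles always exist, by the following fact.

\medskip\noindent
{\bf Lemma 1.} {\em Let $K$ be a compact, simple and simply connected group. Let $B'\to B$ be a fibration with fiber $BK$, whose monodromy acts by automorphisms of $K$, and let $H^5(B;\mathbb Z)$ be torsion. Then every map from a closed orientable five-manifold $\Sigma$ to $B$ lifts to $B'$.}
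\medskip

Indeed, $BK$ is 3-connected, and $\pi_4(BK)=\mathbb Z$ is fixed by automorphisms. The only obstruction is pulled back from $H^5(B;\mathbb Z)$ to the torsion-free group $H^5(\Sigma;\mathbb Z)$, and so it vanishes. The lemma applies when $B$ is the classifying space of any compact Lie group, since such a space has no odd rational cohomology.

\subsection{$SU(N_c)\times SU(\tN)\to SU(N_f)$}

The $C$ part of the background is a double cover $\hat\Sigma\to\Sigma$. We denote its deck transformation by $\sigma$ and its sign line bundle by $\epsilon$.

The scalar $z$ acts with weight one on $V$, $\tV$ and $L$. A space $A$ of weight one defines a bundle on $\hat\Sigma$ whose transition functions close only up to phases; these phases are the fractional fluxes. They are the same for all such spaces, and opposite on the two sheets. Let $A_1$ and $A_2=\sigma A_1$ be the fibers on the two sheets, so that for example $L_2=L'$ and $V_2=V^*$. Then
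\begin{equation}
\N(A)=A_1A_2,\qquad \la A,B\ra=A_1B_2\oplus A_2B_1
\end{equation}
are ordinary bundles on $\Sigma$. The operation $\N$ is the multiplicative transfer, or norm \cite{Evens}. The bracket is symmetric and bilinear, and
\begin{align}
\N(A+B)&=\N(A)+\N(B)+\la A,B\ra,& \N(-A)&=\epsilon\N(A),\nonumber\\
\la A,A\ra&=(1+\epsilon)\N(A),& \epsilon\la A,B\ra&=\la A,B\ra .\label{rules}
\end{align}
These rules extend $\N$ to classes.

For a line bundle $\lambda$ on $\Sigma$, call $A$ {\em $\lambda$-real} if it has a parallel nondegenerate pairing $A_1\otimes A_2\to\lambda$ which is unchanged when the sheets are exchanged. Thus $V$ is $1$-real and $\tV$ is $u$-real. If $A$ is $\lambda$-real and $B$ is $\lambda'$-real, multiplying the pairings gives symmetric forms
\begin{equation}\label{forms}
\la A,B\ra^{\otimes2}\to\lambda\lambda',\qquad \N(A)^{\otimes2}\to\lambda^2 .
\end{equation}
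We use the same term for a difference of $\lambda$-real bundles. The expressions in (\ref{forms}) are then differences of bundles with such forms.

The two spectra now read
\begin{align*}
\text{electric}:&\quad \la L,V\ra+u\epsilon\,(\N(V)-1),\\
\text{magnetic}:&\quad \la L,\tV\ra^\vee+\N(L)+u\epsilon\,(u^{-1}\N(\tV)-1).
\end{align*}
Let $\D$ be the electric spectrum minus the magnetic one. Since $u\epsilon\N(V)=(\epsilon\N(V))^\vee$, the rules (\ref{rules}) give
\begin{align*}
\D&\equiv\la L,V+\tV\ra-\epsilon\N(V)-\epsilon\N(\tV)-\N(L)\\
&=-\epsilon\N(V+\tV-L)+\la V,\tV\ra .
\end{align*}
The last term consists of the off-diagonal gauginos of the parent color group. It is massive by (\ref{forms}). Therefore
\begin{equation}\label{main}
\D\equiv-\epsilon\,\N(\delta),\qquad \delta=V+\tV-L .
\end{equation}
This is the exact form of the regrouping in \cite{Fujikawa}.

\subsection{Vanishing of the mismatch}

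Call a class $A-B$ of weight one {\em balanced} if $A$ and $B$ have the same rank and there is a parallel unitary isomorphism $\det A\cong\det B$. Sums of balanced classes, and their multiples by arbitrary classes on $\Sigma$, are balanced. The class $\delta$ is balanced by (\ref{con}). Theorem 1 therefore follows from the next lemma.

\medskip\noindent
{\bf Lemma 2.} {\em If $\delta=A-B$ is balanced and $c$ is any class on $\Sigma$, then $\alpha(c\,\N(\delta))=1$.}
\medskip

\noindent{\em Proof.} We may take $c$ to be a bundle. It is a spectator factor, which we suppress after the first step.

The forms $\ch\,\delta_1$ and $\ch\,\delta_2$ have no components of degree 0 or 2. Hence $\ch(c\N(\delta))$ starts in degree 8, and $\mathcal I_6$ vanishes identically. This remains true if we add any traceless one-form to the connection of $B$. By (c), such a change does not affect $\alpha$.

The unitary isomorphisms $A\to B$ with the given determinant form a bundle over $\hat\Sigma$ with fiber $SU(n)$, where $n$ is the rank. This fiber is 2-connected, so there is a section $\varphi$ over the 3-skeleton of a triangulation. The complement of the dual 1-skeleton $\Gamma$ retracts to the 3-skeleton, so $\varphi$ extends to $\hat\Sigma\setminus\Gamma$.

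After a small isotopy, the graph $\Gamma$ is disjoint from $\sigma\Gamma$, because $1+1<5$. Choose an open neighborhood $\hat U$ of $\Gamma$ which is disjoint from $\sigma\hat U$, and a compact neighborhood $\hat K\subset\hat U$ of $\Gamma$. Let $U$ and $K$ be their images in $\Sigma$. Change the connection of $B$ so that $\varphi$ is parallel outside $\hat K$. The change can be taken traceless, since $\det\varphi$ is already parallel.

By (\ref{rules}), we must compare $\N(A)\oplus\epsilon\N(B)$ with $\la A,B\ra$. There are two parallel isomorphisms between them.

Over $U$, label $\hat U$ as sheet 1. Then $\varphi_2$ is parallel on all of $U$, and
\[
\psi=(1\otimes\varphi_2)\oplus(1\otimes\varphi_2^{-1}):\quad
A_1A_2\oplus B_1B_2\ \longrightarrow\ A_1B_2\oplus B_1A_2
\]
is the first isomorphism.

Over $\Sigma\setminus K$, use $\varphi_1$ and $\varphi_2$ to identify all four summands with $F=A_1A_2$, and put
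\[
\psi'(f,f')=\tfrac1{\sqrt2}(f-f',\,f+f').
\]
Exchanging the sheets reverses the sign of $f'$, because of $\epsilon$, and exchanges the two components of the image. Hence $\psi'$ is globally defined on $\Sigma\setminus K$.

On $U\setminus K$ we have $\psi'=e^{\pi J/4}\psi$, where $J$ generates rotations of the second factor in $F\otimes\mathbb R^2$. Choose a function $\theta$ on $U$ which is $0$ near $K$ and $\pi/4$ outside a compact subset of $U$. Then $e^{\theta J}\psi$ and $\psi'$ join to a global isomorphism, under which the two connections differ by $J\,d\theta$.

Interpolate linearly between these connections, with parameter $\tau$. The curvature acquires the term $\pm J\,d\tau\,d\theta$. This term has square zero, and $J$ is traceless on $\mathbb R^2$, while the rest of the curvature acts only on $F$. So the Chern character has no $d\tau$ component, and by (c) the two phases are equal. \hfill$\Box$
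\medskip

By (\ref{rules}), the lemma also gives $\alpha(c\la\delta,\delta'\ra)=1$ for balanced $\delta$ and $\delta'$. If the cover $\hat\Sigma$ is trivial, the two sheets are independent. The lemma then applies to the product of any two balanced classes of opposite weight.

The first step of the proof already explains the $U(1)_R^3$ matching, since that anomaly is one coefficient of $\mathcal I_6$. The remaining steps concern the global anomalies.

As an example, take $N_c=4$ and $N_f=7$. Let $\Sigma=S^2\times S^2\times S^1$, with the bounding spin structure and a $C$ holonomy on $S^1$. Let $t$ be the line bundle of degree $(1,1)$. Put $u=t^{14}$, $L=L'=t^3\otimes\mathbb C^7$ and $\tV=t^7\otimes\mathbb C^3$, with $V$ trivial. A multiplet in $t^m$ has index $(m-7)^2$ on $S^2\times S^2$, and $\alpha$ is the parity of the total index of the $C$-odd fermions.

On the electric side, quarks and gauginos give $28\cdot16+9\cdot49=889$. On the magnetic side, quarks, gauginos and mesons give $21\cdot9+5\cdot49+21\cdot1=455$. Thus $\alpha_E=\alpha_M=-1$. The two singlets $\epsilon+u$ have no net triangle anomaly, yet adding them to one side would reverse its sign. So Theorem 1 is not a consequence of triangle matching.

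\section{Non-minimal models with $SU(N)_c$ color}

\subsection{One adjoint field}

Add an adjoint field $X$ with superpotential $\mathrm{Tr}\,X^{k+1}$ \cite{KS}, and let $x$ be its $U(1)$ character. Put
\[
u=x^{k+1},\qquad h=x^{2k},\qquad M=1+x+\dots+x^{k-1},\qquad \tN=kN_f-N_c .
\]
The fields $Q$ and $\bar Q$ are as before, and
\begin{align}
&X:\ x(VV^*-1),\qquad Y:\ x(\tV\tV^*-1),\qquad T_1,\dots,T_k:\ MLL',\nonumber\\
&q:\ uh^{-1}L^*\tV,\qquad \bar q:\ uL'^*\tV^* .\label{KSfields}
\end{align}
The baryon map and the absence of the Adler-Bell-Jackiw anomaly require
\begin{equation}\label{conKS}
\det v\,\det\tilde v=\det(ML),\qquad x^{2N_c}\det l\,\det l'=u^{N_f}.
\end{equation}
Charge conjugation sends $\tilde v$ to $h\bar{\tilde v}$ and transposes $X$, $Y$ and the $T_j$. Thus $\tV$ is $h$-real. The group $\G$ is defined as before.

\medskip\noindent
{\bf Theorem 2.} {\em If $\Sigma$ is orientable or $k$ is odd, then $\alpha_E=\alpha_M$ for every $\G$-background.}
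\medskip

Backgrounds without $C$ are treated in Section 3.2, for all $\Sigma$ and $k$.

\medskip\noindent{\em Proof.} The trace parts cancel between the two theories, and
\begin{equation}\label{DKS}
\D\equiv\la L,V+\tV\ra-M\N(L)+(x-\epsilon)\big(\N(V)-h^{-1}\N(\tV)\big).
\end{equation}

We first pass to the parent group $SU(kN_f)$. Put
\[
Z=\tV+x^kV,\qquad g=L-(1-x)V,\qquad I=\la V,Z\ra,\qquad n=\N(V).
\]
The class $Z$ is $h$-real and has rank $kN_f$. By (\ref{conKS}), the classes
\[
\delta=V+\tV-ML=Z-Mg\qquad\text{and}\qquad g-u\,\sigma g^*
\]
are balanced. The rules (\ref{rules}) give
\begin{align*}
\la L,V+\tV\ra&=\la g,Z\ra+(1-x^k)\la g,V\ra+(1-x)I+(1-x)(1-x^k)(1+\epsilon)n,\\
M\N(L)&=M\N(g)+(1-x^k)\la g,V\ra+(1-x^k)(1-\epsilon x)n,\\
\N(V)-h^{-1}\N(\tV)&=-h^{-1}\N(Z)+x^{-k}I+(1-\epsilon)n .
\end{align*}
Substituting in (\ref{DKS}), we find
\[
\D\equiv P(g,Z)+(1+x^{1-k}-x-x^{-k})I+(1+u-\epsilon x-\epsilon x^k)n,
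\]
where
\begin{equation}
P(g,Z)=\la g,Z\ra-M\N(g)+(\epsilon-x)h^{-1}\N(Z).
\end{equation}
By (\ref{forms}), $I^\vee=x^{1-k}I$ and $n^\vee=un$. The terms in $I$ and $n$ therefore form massive pairs, and $\D\equiv P(g,Z)$.

The class $P(g,Z)$ is (\ref{DKS}) for $N_c=0$, with color $Z$ and the virtual flavor space $g$. In this sense the parent theory sought in \cite{Fujikawa} needs one adjoint field and no additional matter.

Next we find a $u$-real class $g_0$ such that $g-g_0$ is balanced.

If $k=2j+1$, let $a=1+x+\dots+x^{j-1}$. The class $ag+h\,\sigma(ag)^*$ is $h$-real by the canonical pairing. Hence
\[
g_0=x^{-j}\big(Z-ag-h\,\sigma(ag)^*\big)
\]
is $u$-real. The difference $g_0-g=x^{-j}\delta+xa\,(g-u\,\sigma g^*)$ is balanced.

If $\Sigma$ is orientable, enlarge $\G$ by a matrix $w\in U(N_f)$ of weight one, with $\det w=\det g$ and $\sigma w=u\bar w$. This is consistent by the second equation in (\ref{conKS}). The enlarged group is an extension of $\G$ by $SU(N_f)$, so the background lifts to it by Lemma 1. We take $g_0$ to be the bundle defined by $w$.

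In either case, $\rho=g-g_0$ and $\zeta=Z-Mg_0=\delta+M\rho$ are balanced, and $\zeta$ is $h$-real. Put $I'=\la g_0,\zeta\ra$ and $n'=\N(g_0)$. Then
\begin{align*}
P(g,Z)-P(g_0,Z)&=\la\rho,\zeta\ra-M\N(\rho),\\
P(g_0,Z)-P(g_0,Mg_0)&=(1+h^{-1}-x^{-k})I'+(\epsilon-x)h^{-1}\N(\zeta),\\
P(g_0,Mg_0)&=(\epsilon M+\epsilon h^{-1}M-x^{-k}M)\,n' .
\end{align*}
In the last line we used $\N(Mg_0)=(\Sym^2M+\epsilon\Lambda^2M)\,n'$ and
\[
(1-\epsilon x)(\Sym^2M+\epsilon\Lambda^2M)=(1-\epsilon x^k)M .
\]

By (\ref{forms}), $I'$ has a symmetric form with values in $uh$, and $n'$ has one with values in $u^2$. It follows that $I'^\vee=h^{-1}I'$, that $x^{-k}I'$ is massive, and that $(\epsilon Mn')^\vee=\epsilon h^{-1}Mn'$. Also $x^{-k}M=x^{-1}+\dots+x^{-k}$ has a symmetric form with values in $u^{-1}$, so $x^{-k}Mn'$ is massive. We are left with
\begin{equation}
\D\equiv\la\rho,\zeta\ra-M\N(\rho)+(\epsilon-x)h^{-1}\N(\zeta).
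\end{equation}
Each term has trivial phase by Lemma 2. \hfill$\Box$

\subsection{Several adjoint fields}

Let the adjoint fields carry characters $x_a$ of a compact Abelian group, not necessarily connected, of which $u$ is also a character. Put
\[
s=\sum_ax_a,\qquad \Phi=1-s+us^*-u .
\]
Suppose that a sum of characters $M$ and a character $h$ satisfy
\begin{equation}\label{KL}
M\Phi=1-h,\qquad uM=hM^* .
\end{equation}
This is the condition which Kutasov and Lin obtained from the index at large $N_c$ \cite{KLin}. It has the following solutions.
\begin{itemize}
\item The model of Section 3.1.
\item Brodie's model \cite{Brodie}, with $u=x^{k+1}=xy^2$, $h=y^6$ and $M=(1+\dots+x^{k-1})(1+y+y^2)$. Here $\Phi=(1-x)(1-y+y^2)$. For even $k$ the group includes the discrete symmetry $y\to-y$.
\item The $E_7$ model \cite{KLin}, with $x=t^3$, $y=t^2$, $u=t^9$ and $h=t^{30}$.
\end{itemize}

Take $\tN=(\dim M)N_f-N_c$, and take the fields (\ref{KSfields}) with $x$ replaced by $s$. The classes
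\[
\delta=V+\tV-ML,\qquad \gamma=L'-uL^*-\Phi V^*
\]
have rank zero. The baryon map is $\det\delta=1$. The absence of the Adler-Bell-Jackiw anomaly is $\det\gamma=1$, that is, $\det l\det l'\prod_a(x_a^2/u)^{N_c}=u^{N_f-N_c}$. We define $\G$ by these two conditions, including $CP$ but not $C$.

\medskip\noindent
{\bf Theorem 3.} {\em For every solution of (\ref{KL}) and every $\G$-background, $\alpha_E=\alpha_M$.}
\medskip

\noindent{\em Proof.} We have
\[
\D\equiv LV^*+L'V+hL\tV^*+L'\tV-MLL'-(1-s)(VV^*-\tV\tV^*).
\]
Substitute $\tV=ML-V+\delta$, and use $(1-s)(W+W^*)\equiv\Phi W$. The terms linear in $\delta$ become
\[
\delta\,\big[L'-uh^{-1}L^*+\Phi(M^*L^*-V^*)\big]=\delta\gamma .
\]
The terms which contain $V$ but not $\delta$ become $(1-h-\Phi M)LV^*=0$. Hence
\begin{equation}
\D\equiv\delta\gamma+(1-s)\delta\delta^*+\kappa\,LL^*,\qquad \kappa=hM^*+(1-s)MM^* .
\end{equation}

By (\ref{KL}), $\kappa-u\kappa^*=hM^*-M^*+\Phi MM^*=0$. So $\kappa$ is an integer combination of pairs $\chi+u\chi^{-1}$ and of characters with $\chi^2=u$. Since $LL^*$ carries the trace form, $\kappa LL^*$ is massive. The other two terms have trivial phase by Lemma 2. \hfill$\Box$

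\section{Models with $Sp(N)_c$ and $SO(N)_c$ color}

In these dualities \cite{Seiberg,IS,IP} there is a single flavor space $L$. The color space $V$ has a bilinear form with values in $1$, and $\tV$ has one with values in $u$. The forms are symmetric for $SO$ and skew for $Sp$. The spectra, including gauginos, are
\begin{equation}
\begin{array}{c|c|c|c}
&\text{electric}&\text{magnetic}&\delta\\ \hline
SO&LV+u\Lambda^2V&L^*\tV+\Sym^2L+\Lambda^2\tV&V+\tV-L\\
Sp&LV+u\,\Sym^2V&L^*\tV+\Lambda^2L+\Sym^2\tV&L-V-\tV
\end{array}
\end{equation}
The dual ranks are $\tN=N_f-N_c+4$ for $SO(N_c)$, and $2\tN=2N_f-2N_c-4$ for $Sp(2N_c)$. In both cases this says that $\delta$ has rank four.

Let $\G$ consist of the unitary transformations which respect the forms and satisfy
\begin{equation}\label{detu}
\det\delta=u,
\end{equation}
divided by the common sign of $V,\tV,L$ and extended by $CP$. For $Sp$, equation (\ref{detu}) is the absence of the Adler-Bell-Jackiw anomaly. For $SO$, its square is that condition, and its sign encodes the baryon map $Q^{N_c}\sim W_\alpha W^\alpha q^{\tN-4}$. Thus $\G$ contains $O(N_c)$ charge conjugation and the axial $\mathbb Z_{2N_f}$, identified across the duality as in \cite{IS}.

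\medskip\noindent
{\bf Theorem 4.} {\em For $Sp$ and $SO$ color, $\alpha_E=\alpha_M$ for every $\G$-background.}
\medskip

\noindent{\em Proof.} For a difference of bundles, $\Lambda^2(A-B)=\Lambda^2A-AB+\Sym^2B$. Since $(L^*\tV)^\vee=L\tV$, both rows of the table give
\begin{equation}\label{wedge}
\D\equiv-\Lambda^2\delta+V\tV\equiv-\Lambda^2\delta .
\end{equation}
Here $V\tV$ is massive, because the product of the two forms is symmetric.

Write $\delta=A-B$ and $\ch\,\delta=e^{c_1(u)/4}(4+d_2+d_3+\cdots)$, where $d_i$ has degree $2i$. Up to degree six,
\begin{align*}
e^{-c_1(u)/2}\,\ch\,\Lambda^2\delta&=\tfrac12\big[(4+d_2+d_3)^2-(4+4d_2+8d_3)\big]\\
&=6+2d_2 .
\end{align*}
Thus $\mathcal I_6=0$ for all connections on $A$ and $B$ which respect (\ref{detu}), and we may change the connections within this set.

The isometric embeddings $B\to A$ form a bundle over $\Sigma$ with fiber $U(r+4)/U(4)$, where $r$ is the rank of $B$. This fiber is 8-connected, so $A=B\oplus E$ with $E$ of rank four. Choose the connection of $A$ to preserve this splitting. Then $\Lambda^2\delta=\Lambda^2E$ as a class with connection. The wedge product $\Lambda^2E\otimes\Lambda^2E\to\det E=u$ is a mass term, and (b) completes the proof. \hfill$\Box$
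\medskip

For $Sp$ color, Lemma 1 supplies both gauge bundles on every orientable $\Sigma$.

For $SO$ color this can fail, because $\pi_1(SO(N))=\mathbb Z_2$. Take $N_c,\tN\ge5$. A flavor background has first obstructions $o,\tilde o\in H^3(\Sigma;\mathbb Z_2)$ to the existence of an electric and a magnetic gauge bundle. Two electric bundles $V,V'$ over the same flavor background have a difference class $b\in H^2(\Sigma;\mathbb Z_2)$, which is the first obstruction to identifying them. In the absence of fractional flux, $b=w_2(V')-w_2(V)$.

\medskip\noindent
{\bf Theorem 5.} {\em For $SO$ color and any closed $\Sigma$,}
\begin{equation}\label{oneform}
\alpha_E(V')=(-1)^{\int_\Sigma b\cup\tilde o}\,\alpha_E(V).
\end{equation}
{\em The same holds with the electric and magnetic theories exchanged.}
\medskip

\noindent{\em Proof.} We may take $\Sigma$ connected. The electric form $\mathcal I_6$ is locally equal to the magnetic one, so it does not involve the electric color curvature. By (c), the ratio $\alpha_E(V')/\alpha_E(V)$ is a bordism invariant.

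Suppose first that $\int b\cup\tilde o=0$. In a closed five-manifold, every class in $H_3(\Sigma;\mathbb Z_2)$ is represented by a submanifold \cite{Thom}. Let $S$ be one dual to $b$, made connected by adding tubes. Off $S$ the class $b$ vanishes, and $\pi_2(SO(N_c))=0$. As in Lemma 2, $V$ and $V'$ are therefore isomorphic outside the union of $S$ and a graph.

Let $U$ be a compact regular neighborhood of this union, and choose the connections to agree outside $U$. The region $U$ has the homotopy type of a three-complex, and $H^3(U;\mathbb Z_2)=H^3(S;\mathbb Z_2)$. The class $\tilde o$ evaluates to zero on $S$, so a magnetic bundle exists over $U$, and hence over the double of $U$. By (d), we may compute the ratio on this double, with $V$ on its second half. There Theorem 4 shows that the ratio is 1.

If $\tN$ is odd, this case is the only one. Indeed, $\tN$ copies of the line $u^{(3-\tN)/2}\det L\,(\det V)^{-1}$ form a magnetic bundle, so $\tilde o=0$.

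If $\tN$ is even, consider $\Sigma_0=\mathbb{CP}^2\times S^1$, with the bounding spin structure on $S^1$. Take $u=\mathcal O(1)$ and $L=\mathcal O(\tN/2-1)\oplus\mathbb C^{N_f-1}$, with holonomy $e^{i\pi/N_f}$ on $L$ around the circle. Let $V$ be trivial, and obtain $V'$ by replacing one real two-plane with $\mathcal O(1)$.

Without the holonomy this background bounds, and the ratio is 1. The index of $\mathcal S\otimes L(V'-V)$ on $\mathbb{CP}^2$ is $N_f$. By (c), turning on the holonomy multiplies the ratio by $e^{\pm i\pi}=-1$. The first case then forces $\int_{\Sigma_0}b\cup\tilde o=1$. For any $\Sigma$ with $\int b\cup\tilde o=1$, we apply the first case to $\Sigma\#\Sigma_0$, and find that the ratio on $\Sigma$ is $-1$.

Finally, the substitution $(V,\tV,L)\to(u^{-1/2}\tV,\,u^{1/2}V,\,u^{1/2}L^*)$ preserves (\ref{detu}) and exchanges the colored fermions of the two theories. This gives the magnetic statement. \hfill$\Box$
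\medskip

For $Spin(N_c)$ color, $b$ is a change in the background of the one-form symmetry, and (\ref{oneform}) is the mixed anomaly of that symmetry. For even $N_c$ and $N_f$, spin manifolds and flavor group $SU(N_f)/\mathbb Z_2$, the obstructions are $o=(N_c/2)\beta a_2$ and $\tilde o=(\tN/2)\beta a_2$ in the notation of \cite{LOT}. Equation (\ref{oneform}) then reproduces the $Spin$ column of Table 1 of that paper. Theorem 5 extends this to all parities, to $R$-symmetry and discrete backgrounds, and to manifolds which are not spin.

It also follows that the sums over sectors agree for {\em every} flavor background on an orientable $\Sigma$:
\begin{equation}
\sum_{\text{electric sectors}}\alpha_E=\sum_{\text{magnetic sectors}}\alpha_M .
\end{equation}
Here a sector is a class of gauge bundles with vanishing mutual difference class.

To see this, apply Lemma 1 with $K=Spin(N_c)$ and with $B$ the homotopy fiber of $o:BG\to K(\mathbb Z_2,3)$, which has the rational cohomology of $BG$. When $o=0$, it shows that there is one electric sector for each element of $H^2(\Sigma;\mathbb Z_2)$. The same holds on the magnetic side. If $o=\tilde o=0$, the two sums agree by Theorem 4. If either obstruction is nonzero, one sum is empty. The other is empty or vanishes, by (\ref{oneform}) and Poincar\'e duality.

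\section{Discussion}

The identities (\ref{main}) and (\ref{wedge}) replace the separate anomaly checks by a single property of $\delta$. For $SU$ color, the dual rank and the baryon map say that $\delta$ has rank zero and trivial determinant. For $SO$ and $Sp$ color, the shift by four in the dual rank is the one for which $\Lambda^2\delta$ admits a mass term. The $U(1)_R^3$ anomaly needs no special treatment, and neither do the global anomalies.

Three cases are not covered. First, on a non-orientable manifold there may be a further obstruction to the gauge bundles, in $H^5(\Sigma;\mathbb Z)=\mathbb Z_2$. We do not compare the theories on backgrounds where it is nonzero. We expect the comparison there to involve the choice between $\theta=0$ and $\theta=\pi$, as in \cite{GKS}. Second, for one adjoint field with even $k$, we have not treated non-orientable manifolds with a nontrivial $C$ bundle. Third, we have not included $C$ for several adjoint fields.

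Anomaly matching is only a necessary condition for duality. In particular, Theorem 3 does not establish the proposed dualities of type $D_{k+2}$ with even $k$ or of type $E_7$, which have been questioned on other grounds \cite{IN}. It shows that no local or global anomaly of the symmetries in Section 3.2 can rule them out on a background with gauge bundles.

\end{document}
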